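\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Differentiability of convex semigroups]{Differentiability of convex semigroups without uniform boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Denk, Kupper and Nendel states that a convex $C_0$-semigroup on a Banach lattice with order continuous norm leaves the domain of its generator invariant, and that orbits starting in the domain are continuously differentiable. We give a short proof of this theorem. It uses neither the uniform boundedness principle nor the joint continuity of the semigroup. Instead, the chain rule shows that directional derivatives are right continuous in time, and one inequality then identifies the left and the right derivative in the direction of the generator. For completeness, we also derive the closedness of the generator and the well-posedness of the Cauchy problem.

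\smallskip
\noindent \emph{Key words:} Convex semigroup, directional derivative, invariant domain, nonlinear Cauchy problem

\smallskip
\noindent \emph{AMS 2020 Subject Classification:} 47H20; 34G20; 46B42
\end{abstract}

\maketitle

\section{Introduction}

The value function of a stochastic control problem depends convexly on the terminal payoff, and dynamic programming turns this dependence into a semigroup, cf.~Nisio \cite{Nisio}. The associated evolution equations are usually solved in a generalized sense, by means of accretive operators or viscosity solutions; see, e.g., Barbu \cite{Barbu} and Crandall-Ishii-Lions \cite{CIL}. Denk-Kupper-Nendel \cite{DKN} showed that, on Banach lattices with order continuous norm, such as $L^p(\mu)$ for $p\in[1,\infty)$, convex semigroups provide classical solutions.

For a linear $C_0$-semigroup $S$ with generator $A$, classical solutions come from the identity $AS(t)x=S(t)Ax$ on $D(A)$. The central result of \cite{DKN}, Theorem 3.3 there, is its convex counterpart: for $x\in D(A)$, the orbit $t\mapsto S(t)x$ stays in $D(A)$ and is continuously differentiable with
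\[
 \tfrac{\rm d}{{\rm d}t}S(t)x=AS(t)x=S'_+(t,x)Ax=S'_-(t,x)Ax,
\]
where $S'_\pm(t,x)$ are the one-sided directional derivatives of $S(t)$ at $x$. On general Banach lattices, the domain need not be invariant, see Denk-Kupper-Nendel \cite{DKN2}.

The proof in \cite{DKN} starts from a uniform boundedness principle for convex operators. This leads to a local Lipschitz estimate that is uniform in time, and to joint continuity in time and space. With these tools, the right and the left derivative of the orbit are computed separately and then compared. Blessing-Kupper \cite[Section 3.2]{BK}, who adapt the theorem to semigroups on Orlicz hearts, single out the uniform Lipschitz estimate as the property on which the argument rests. We are not aware of another proof of the full theorem.

In this note, we prove the theorem without these tools and without computing the left derivative of the orbit. The proof comes down to the line
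\[
 S'_+(t,x)Ax=\lim_{h\downarrow0}\frac{S(t+h)x-S(t+h)(x-hAx)}{h}
 \le\lim_{h\downarrow0}S'_-(t+h,x)Ax=S'_-(t,x)Ax.
\]
Both the first and the last equality follow from the chain rule, applied to one fixed operator at a time, and from strong continuity at finitely many fixed vectors. Dini's theorem then makes the common value continuous in $t$, and the remaining assertions follow by integration.

Our contribution is this argument, in particular the use of the right continuity of $t\mapsto S'_-(t,x)y$. Several ingredients are known. From \cite{DKN} we take the enclosure between difference quotients, the proof of the invariance of the domain, and the expansion $S(h)(x-hAx)=x+o(h)$, which is obtained there from joint continuity. Our application of Dini's theorem is a short form of the idea behind \cite[Proposition 3.2]{DKN}. The chain rule for directional derivatives of Lipschitz maps is standard, cf.~Shapiro \cite{Shapiro}. So is the transport of a point of continuity along an orbit; for arguments of this type, see Chernoff-Marsden \cite{CM} and Ball \cite{Ball}.

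The note is organized in the following way. Section \ref{sec:prelim} contains the setting and two lemmas, and Section \ref{sec:main} the proof of the main theorem. In Section \ref{sec:cauchy}, we add the closedness of the generator and the well-posedness of the Cauchy problem. That section follows \cite{DKN}, and it is the only one which relies on uniform boundedness. Two standard facts on convex operators are proved in the appendix.

\section{Setting and preliminary results}\label{sec:prelim}

Throughout, $X$ is a Banach lattice with order continuous norm. Equivalently, every monotone order bounded sequence in $X$ converges in norm, see \cite[Theorem 2.4.2]{MN}. As in every Banach lattice, inequalities are preserved under norm limits, and
\begin{equation}\label{eq:sandwich}
 a\le b\le c\quad\text{implies}\quad\|b\|\le\|a\|+\|c\|.
\end{equation}
In particular, the sandwich rule for limits is valid in $X$. We write $B(x,r)$ for the closed ball with center $x$ and radius $r$. An operator $F\colon X\to X$ is \emph{convex} if $F(\lambda x+(1-\lambda)y)\le\lambda Fx+(1-\lambda)Fy$ for all $x,y\in X$ and $\lambda\in[0,1]$, and \emph{locally bounded} if it is norm bounded on some ball around each point.

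\begin{definition}
A \emph{convex $C_0$-semigroup} is a family $S=(S(t))_{t\ge0}$ of locally bounded convex operators $X\to X$ such that
\begin{enumerate}
 \item[(S1)] $S(0)$ is the identity,
 \item[(S2)] $S(t+s)=S(t)S(s)$ for all $s,t\ge0$,
 \item[(S3)] $\lim_{h\downarrow0}S(h)x=x$ for all $x\in X$.
\end{enumerate}
Its \emph{generator} is given by $Ax:=\lim_{h\downarrow0}\frac{S(h)x-x}{h}$ on the set $D(A)$ of all $x\in X$ for which this limit exists.
\end{definition}

In \cite{DKN}, each $S(t)$ is assumed to be bounded on all balls, which is a special case. From now on, $S$ is a convex $C_0$-semigroup with generator $A$. For $t\ge0$ and $x,y\in X$, convexity makes the difference quotient
\[
 D_h(t,x)y:=\frac{S(t)(x+hy)-S(t)x}{h}
\]
an increasing function of $h\in\R\setminus\{0\}$. By order continuity, the one-sided limits
\[
 S'_\pm(t,x)y:=\lim_{h\to0\pm}D_h(t,x)y
\]
exist in norm. They coincide with $\inf_{h>0}D_h(t,x)y$ and $\sup_{h<0}D_h(t,x)y$, respectively, and
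\begin{equation}\label{eq:order}
 D_{-h}(t,x)y\le S'_-(t,x)y\le S'_+(t,x)y\le D_h(t,x)y\quad\text{for all }h>0.
\end{equation}
A locally bounded convex operator is locally Lipschitz (Lemma \ref{lem:lip}), so that an error $o(h)$ in its argument changes its value by $o(h)$. This gives the \emph{chain rule}: for fixed $t$, $x$ and $y$,
\begin{equation}\label{eq:chain}
 S(t)\big(x+hy+o(h)\big)=S(t)x+hS'_\pm(t,x)y+o(h)\quad\text{as }h\to0\pm.
\end{equation}

\begin{lemma}\label{lem:right}
Let $x,y\in X$ and $t\ge0$. Then, as $h\downarrow0$,
\begin{itemize}
 \item[(i)] $S(h)(x-hy)=S(h)x-hy+o(h)$,
 \item[(ii)] $S'_-(t+h,x)y\to S'_-(t,x)y$.
\end{itemize}
\end{lemma}

\begin{proof}
By (S3), the two vectors $D_{\pm1}(h,x)y=\pm\big(S(h)(x\pm y)-S(h)x\big)$ tend to $y$. For $h\le1$, they enclose $D_{-h}(h,x)y$ and $S'_-(h,x)y$, which therefore tend to $y$ as well. This proves (i), and (ii) for $t=0$.

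For general $t$, let $z:=S'_-(t,x)y$, so that $S(t)(x+ky)=S(t)x+kz+o(k)$ as $k\uparrow0$. Applying $S(h)$, with $h$ fixed, we obtain from \eqref{eq:chain} that
\[
 S'_-(t+h,x)y=S'_-\big(h,S(t)x\big)z.
\]
By the case $t=0$, the right-hand side tends to $z$ as $h\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:orbit}
For every $x\in X$, the orbit $u(t):=S(t)x$ is continuous on $[0,\infty)$.
\end{lemma}

\begin{proof}
Since $u(t+h)=S(t)S(h)x$ and $S(t)$ is continuous, $u$ is right continuous. Hence, it has at most countably many discontinuities. Indeed, assign to each discontinuity $s$ a pair of rational numbers $\varepsilon>0$ and $q>s$ with
\[
 \operatorname{diam}u([s,q])<\varepsilon<\limsup_{r\uparrow s}\|u(r)-u(s)\|.
\]
Two points $s<s'$ cannot receive the same pair, because the first inequality for $s$ would contradict the second one for $s'\in(s,q)$.

Given $t>0$, we can thus choose a point of continuity $s\in(0,t)$. Then, $u(t+h)=S(t-s)u(s+h)\to u(t)$ as $h\to0$.
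\end{proof}

Finally, we recall from calculus that a continuous function $[0,T]\to X$ whose right derivative exists and vanishes on $[0,T)$ is constant, cf.~\cite[Section 2.1]{Pazy}.

\section{Invariance of the domain and differentiability of orbits}\label{sec:main}

The following is \cite[Theorem 3.3]{DKN}. If $S(t)$ is linear, then $S'_\pm(t,x)=S(t)$, and (i) is the identity $AS(t)x=S(t)Ax$.

\begin{theorem}\label{thm:main}
Let $x\in D(A)$.
\begin{itemize}
 \item[(i)] For all $t\ge0$, one has $S(t)x\in D(A)$ and $AS(t)x=S'_+(t,x)Ax$.
 \item[(ii)] For all $t>0$,
 \[
  \lim_{h\downarrow0}\frac{S(t)x-S(t-h)x}{h}=S'_-(t,x)Ax.
 \]
 \item[(iii)] The orbit $t\mapsto S(t)x$ belongs to $C^1([0,\infty);X)$, and, for all $t\ge0$,
 \[
  \tfrac{\rm d}{{\rm d}t}S(t)x=AS(t)x=S'_+(t,x)Ax=S'_-(t,x)Ax.
 \]
 \item[(iv)] For all $t\ge0$,
 \[
  S(t)x-x=\int_0^tAS(s)x\,{\rm d}s=\int_0^tS'_\pm(s,x)Ax\,{\rm d}s.
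 \]
\end{itemize}
\end{theorem}

\begin{proof}
Write $v_\pm(t):=S'_\pm(t,x)Ax$ and $f_h(t):=D_h(t,x)Ax$. By the definition of $A$ and Lemma \ref{lem:right} (i), as $h\downarrow0$,
\[
 S(h)x=x+hAx+o(h)\quad\text{and}\quad S(h)(x-hAx)=x+o(h).
\]
Fix $t\ge0$ and apply $S(t)$ to both expansions. By \eqref{eq:chain},
\[
 S(t+h)x=S(t)x+hv_+(t)+o(h)\quad\text{and}\quad S(t+h)(x-hAx)=S(t)x+o(h).
\]
The first formula is (i). Subtracting the second from the first and dividing by $h$, we get $f_{-h}(t+h)\to v_+(t)$. Hence, by \eqref{eq:order} and Lemma \ref{lem:right} (ii),
\[
 v_+(t)=\lim_{h\downarrow0}f_{-h}(t+h)\le\lim_{h\downarrow0}v_-(t+h)=v_-(t)\le v_+(t),
\]
that is, $v_+=v_-=:v$.

Consequently, the functions $t\mapsto\|f_h(t)-f_{-h}(t)\|$ decrease pointwise to $0$ as $h\downarrow0$. Since $f_{\pm h}$ are continuous by Lemma \ref{lem:orbit}, Dini's theorem shows that the convergence is locally uniform. From $0\le f_h-v\le f_h-f_{-h}$, we conclude that $f_h\to v$ locally uniformly, so that $v$ is continuous.

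The function $t\mapsto S(t)x-x-\int_0^tv(s)\,{\rm d}s$ is continuous, vanishes at $0$, and has right derivative $0$ by (i). It therefore vanishes identically. This proves (iv), and differentiation yields (ii) and (iii).
\end{proof}

\section{Closedness of the generator and the Cauchy problem}\label{sec:cauchy}

In this section, we recover \cite[Proposition 3.4, Theorem 3.5, Corollaries 3.7 and 3.8]{DKN}, by condensed versions of the arguments given there. Here, an estimate that is uniform in time is part of the assertion. By Lemma \ref{lem:orbit}, the family $(S(t))_{t\in[0,T]}$ is pointwise bounded for every $T>0$. For every $x\in X$, Lemma \ref{lem:ubp} thus provides $L\ge0$ and $r>0$ with
\begin{equation}\label{eq:unif}
 \|S(t)y-S(t)z\|\le L\|y-z\|\quad\text{for all }t\in[0,T]\text{ and }y,z\in B(x,r).
\end{equation}
Together with Lemma \ref{lem:orbit}, this shows that $(t,x)\mapsto S(t)x$ is continuous.

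\begin{proposition}
The graph of $A$ is closed in $X\times X$.
\end{proposition}

\begin{proof}
The function $\rho(s,x,y):=\|D_1(s,x)y-y\|+\|D_{-1}(s,x)y-y\|$ is jointly continuous and vanishes for $s=0$. If $(x,y)$ belongs to the graph of $A$, then Theorem \ref{thm:main} (iv), \eqref{eq:order} and \eqref{eq:sandwich} give
\[
 \|S(h)x-x-hy\|\le\int_0^h\rho(s,x,y)\,{\rm d}s\quad\text{for all }h>0.
\]
Both sides are continuous in $(x,y)$, so the inequality extends to every $(x,y)$ in the closure of the graph. As its right-hand side is $o(h)$, such a pair satisfies $x\in D(A)$ and $Ax=y$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $u\colon[0,\infty)\to X$ be continuous with values in $D(A)$ and with right derivative $Au(t)$ at every $t\ge0$. Then, $u(t)=S(t)u(0)$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Fix $t>0$. The function $g(s):=S(t-s)u(s)$ is continuous on $[0,t]$. For $s\in[0,t)$ and small $h>0$, we apply \eqref{eq:unif} to $S(t-s-h)$ near $u(s)$ and find
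\[
 \|g(s+h)-g(s)\|\le L\|u(s+h)-S(h)u(s)\|=o(h).
\]
Hence, $g$ is constant, and $u(t)=g(t)=g(0)=S(t)u(0)$.
\end{proof}

\begin{corollary}
For every $x\in D(A)$, the orbit $u(t)=S(t)x$ is the only solution in $C^1([0,\infty);X)$ of
\[
 u'(t)=Au(t)\quad\text{for all }t\ge0,\qquad u(0)=x.
\]
Its dependence on $x$ is locally Lipschitz, uniformly on compact time intervals. Moreover, if the generator $B$ of a convex $C_0$-semigroup $R$ is densely defined and $B\subset A$, then $R=S$.
\end{corollary}

\begin{proof}
The first two assertions follow from Theorem \ref{thm:main}, Theorem \ref{thm:unique} and \eqref{eq:unif}. For $x\in D(B)$, Theorem \ref{thm:main}, applied to $R$, shows that $t\mapsto R(t)x$ solves the above problem. Thus, the continuous operators $R(t)$ and $S(t)$ agree on a dense set.
\end{proof}

\appendix

\section{Locally bounded convex operators}

Both lemmas are known, cf.~\cite[Appendix A]{DKN}. Only the first one enters the proof of Theorem \ref{thm:main}.

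\begin{lemma}\label{lem:lip}
Let $F\colon X\to X$ be convex with $\|Fz\|\le M$ for all $z\in B(x,3r)$. Then, $\|Fy-Fz\|\le\frac{2M}{r}\|y-z\|$ for all $y,z\in B(x,r)$.
\end{lemma}

\begin{proof}
For $y\ne z$, write $y=z+he$ with $\|e\|=2r$ and $h=\frac{\|y-z\|}{2r}\in(0,1]$. By convexity,
\[
 Fz-F(z-e)\le\frac{Fy-Fz}{h}\le F(z+e)-Fz.
\]
Since $z\pm e\in B(x,3r)$, it follows from \eqref{eq:sandwich} that $\|Fy-Fz\|\le4Mh$.
\end{proof}

\begin{lemma}\label{lem:ubp}
Let $\mathcal F$ be a pointwise bounded family of continuous convex operators $X\to X$, and let $x\in X$. Then, the operators in $\mathcal F$ have a common Lipschitz constant on some ball around $x$.
\end{lemma}

\begin{proof}
The function $\varphi(z):=\sup_{F\in\mathcal F}\|(Fz)^+\|$ is real-valued, convex and lower semicontinuous. On a Banach space, every such function is continuous by Baire's theorem, see \cite[Proposition 3.3]{Phelps}. In particular, $\varphi$ is bounded on some ball $B(x,3r)$. For $F\in\mathcal F$, convexity gives $2Fx-\big(F(2x-z)\big)^+\le Fz\le(Fz)^+$, and therefore
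\[
 \|Fz\|\le2\|Fx\|+\varphi(2x-z)+\varphi(z).
\]
The right-hand side is bounded uniformly in $F\in\mathcal F$ and $z\in B(x,3r)$, so that Lemma \ref{lem:lip} applies with one constant $M$.
\end{proof}

\end{document}
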